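\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\cF{{\mathscr F}}
\def\cJ{{\mathscr J}}
\def\cO{{\mathscr O}}
\def\ddbar{i\partial\overline{\partial}}
\def\tilde{\widetilde}
\def\hat{\widehat}
\DeclareMathOperator{\NAmp}{NAmp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\begin{document}

\title[Formal separatrices and degeneracy]{Formal separatrices and degeneracy of
holomorphic mappings tangent to foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Foliations; canonical singularities; separatrices; Ahlfors--Schwarz
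lemma; algebraic degeneracy}
\subjclass[2020]{32H25, 32S65.}

\begin{abstract}
We give a short proof of the degeneracy theorem of Gasbarri, Pacienza and
Rousseau for codimension one foliations on threefolds, and obtain a degeneracy
locus independent of the mapping. One dimension count and the maximum principle
replace Ahlfors currents, tautological inequalities and infinite towers of
blow-ups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conjectures of Green--Griffiths and Lang predict that a projective manifold
with big canonical bundle receives few holomorphic mappings from affine spaces.
The equidimensional case is a classical consequence of the Ahlfors--Schwarz lemma
\cite{KO}.

\begin{theorem}[Kobayashi--Ochiai]
If $X$ is of general type and of dimension $n$, no holomorphic mapping
$\bC^n\to X$ has generic rank $n$.
\end{theorem}

For sources of smaller dimension, an important case is that of mappings tangent
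to a foliation. McQuillan \cite{McQ} treated entire curves on foliated surfaces of
general type. His method, based on Ahlfors currents, was revisited in
\cite{Br,PS} and extended to certain foliations by curves in higher dimension in
\cite{Den1}. Recall that a foliation $\cF$ on $X$, with canonical bundle $K_\cF$,
has {\it canonical singularities} if, for every birational morphism
$\pi:\tilde X\to X$ of projective manifolds, the induced foliation satisfies
\begin{equation}\label{eq:can}
K_{\tilde\cF}=\pi^*K_\cF+E,\qquad E \text{ effective and exceptional}.
\end{equation}
The main result of \cite{GPR} is its Theorem F (we follow the numbering of the
2010 arXiv version).

\begin{theorem}[Gasbarri--Pacienza--Rousseau]\label{thm:GPR}
On a smooth projective threefold $X$, let $\cF$ be a codimension one foliation
with canonical singularities and $K_\cF$ big. Then no holomorphic mapping
$\bC^2\to X$ of generic rank $2$ tangent to $\cF$ is Zariski dense.
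\end{theorem}

The purpose of this paper is to give a simpler proof. It yields a stronger
conclusion, the one predicted for these mappings by
\cite[Conjecture 1.5]{GPR}.

\begin{thma}
Under the hypotheses of Theorem \ref{thm:GPR}, a single algebraic subset
$Y\subsetneq X$ contains the images of all holomorphic mappings $\bC^2\to X$ of
generic rank $2$ tangent to $\cF$.
\end{thma}

As in \cite{GPR}, the starting point is Cano's reduction to {\it simple
singularities} (Definition \ref{def:simple}). This is our only use of the
dimension, and Theorem A is an immediate consequence of the next statement.

\begin{thmb}
On a projective manifold $X$ of dimension $n\geq2$, let $\cF$ be a codimension one
foliation with simple singularities and $K_\cF$ big. Then a single algebraic
subset $Y\subsetneq X$ contains the images of all meromorphic mappings
$\bC^{n-1}\dashrightarrow X$ of generic rank $n-1$ tangent to $\cF$.
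\end{thmb}

The method also covers the other degeneracy theorems of \cite{GPR}. For a big line
bundle $L$, let $\NAmp(L)$ be the intersection of the supports of the effective
$\bQ$-divisors $E$ with $L-E$ ample. Let $\Sigma$ be the union of the irreducible
invariant algebraic hypersurfaces which meet the singular set of $\cF$.

\begin{thmc}
Let $\cF$ be a foliation of dimension $p$ on a projective manifold $X$, and let
$f:\bC^p\to X$ be holomorphic, of generic rank $p$ and tangent to $\cF$. The image
of $f$ lies in
\begin{enumerate}
\item $\NAmp(K_X)$, if $\cF$ is smooth and $K_X$ is big;
\item $\NAmp(K_\cF)\cup\Sigma$, if $\cF$ has codimension one and simple
singularities, and $K_\cF$ is big;
\item $\NAmp(K_X)\cup\Sigma$, if $\cF$ has codimension one and canonical
singularities, its conormal bundle is locally generated by exact forms, and $K_X$
is big.
\end{enumerate}
In {\rm (2)} and {\rm (3)}, $\Sigma$ consists of finitely many hypersurfaces.
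\end{thmc}

Item (1) is \cite[Theorem A]{GPR}. Items (2) and (3) correspond to
\cite[Theorems B and C]{GPR}, which the arXiv version states without $\Sigma$. The
example in \S\ref{sec:ex} shows that $\Sigma$ cannot be omitted.

Let us compare the two proofs of Theorem \ref{thm:GPR}. In \cite{GPR} one attaches
a closed positive current to $f$, proves a logarithmic tautological inequality,
and then removes two error terms. The first is a truncated counting function,
which is handled by a dimension count on a formal separatrix. The second comes
from saddle-nodes. It requires a resolution of the graph of $\cF$ for each type of
singularity, followed by an effectivity theorem on an infinite tower of blow-ups.
That theorem relies on intersection numbers, Kawamata--Viehweg vanishing and a
theorem of McQuillan on surfaces.

We keep only the dimension count, whose idea we take from \cite[Lemma 4.5]{GPR},
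and apply it to $K_\cF$ itself. It produces one section $s$ of
$K_\cF^m\otimes H^{-1}$, with $H$ very ample, whose restriction to each formal
separatrix vanishes to order $em$ along the singular set. Here $e$ is a
Nullstellensatz exponent, and saddle-nodes affect only its value. The mapping $f$
can reach the singular set only inside a separatrix, so $f^*s$ has no poles. The
same vanishing bounds $f^*s$ by a conic metric, and the Ahlfors--Schwarz lemma
gives $f^*s=0$. No result of \cite{GPR} is used.

The Ahlfors--Schwarz lemma was applied to singular foliations by Deng \cite{Den2},
under the hypothesis that Demailly's canonical sheaf \cite{Dem} is big. This asks
for vanishing along the singular set in all directions, which is more than the
bigness of $K_\cF$ provides. Vanishing along the separatrices alone costs only
$O(m^{n-1})$ conditions, and our point is that it suffices.

Section 2 describes the separatrices, and Section 3 constructs and estimates $s$.
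Theorems A and B are proved in Section 4. The last two sections concern Theorem C
only. The argument suggests the following problem.

\begin{question}
Can the section $s$ be constructed from \eqref{eq:can} alone, without reduction of
singularities, so as to extend Theorem A to every dimension?
\end{question}

\section{Simple singularities and their separatrices}

\subsection{Normal forms}
In Sections 2--4, $\cF$ is a codimension one foliation on a projective manifold
$X$ of dimension $n$. It is locally defined by an integrable $1$-form $\omega$
whose coefficients have no common factor. They generate an ideal sheaf $\cJ$,
whose zero set $Z$ is the singular set. The letter $C$ denotes positive constants
which may change from line to line.

We use standard facts about the completion $\cO_P\subset\hat\cO_P$ of the ring of
holomorphic germs. Prime ideals remain prime. The extension is faithfully flat, so
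it commutes with kernels and finite intersections of ideals, and membership of a
germ in an ideal can be tested in $\hat\cO_P$.

A family of complex numbers is {\it non-resonant} if no nontrivial combination of
them with non-negative integer coefficients is zero.

\begin{definition}\label{def:simple}
The singularities of $\cF$ are simple if at every $P\in Z$ there are formal
coordinates $x_1,\dots,x_n$ and $2\leq r\leq n$ such that, up to a formal unit,
$$\omega=h\sum_{i=1}^r a_i\frac{dx_i}{x_i},\qquad h=x_1\cdots x_r,$$
where one of the following holds.
\begin{itemize}
\item[(L)] The $a_i$ are non-resonant constants.
\item[(R)] $a_i=\mu_i+\lambda_i\psi(x_1^{\mu_1}\cdots x_k^{\mu_k})$ for some
$1\leq k\leq r$. Here $\mu_1,\dots,\mu_k$ are positive integers, $\mu_i=0$ for
$i>k$, $\psi$ is a nonzero formal series with $\psi(0)=0$, and the $\lambda_i$ are
constants with $\lambda_{k+1},\dots,\lambda_r$ non-resonant.
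\end{itemize}
\end{definition}

The following is the Main Theorem of \cite{Can}; see also \cite[\S2]{CS}.

\begin{theorem}[Cano]\label{thm:cano}
If $n=3$, a finite sequence of blow-ups with smooth centers transforms $\cF$ into
a foliation with simple singularities.
\end{theorem}

Assume from now on that $\cF$ has simple singularities, and fix coordinates as
above at each point of $Z$. We need three consequences of the definition.
\begin{itemize}
\item[(S1)] $a_1$ is a unit, and each $a_i$ is a unit times a monomial in the
$x_j$ with $j\leq r$, $j\neq i$.
\item[(S2)] $\sum_i m_ia_i(0)\neq0$ for all positive integers $m_1,\dots,m_r$.
\item[(S3)] For $i\neq j$ there are formal series $c_i,c_j$ with $a_ic_j=a_jc_i$
and $lc_i(0)+l'c_j(0)\neq0$ for all positive integers $l,l'$.
\end{itemize}
In (S3) take $(c_i,c_j)=(\lambda_i,\lambda_j)$ in case (R) with $i,j>k$, and
$(c_i,c_j)=(a_i,a_j)$ otherwise.

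By (S1), a prime ideal of $\hat\cO_P$ contains all the coefficients $a_ih/x_i$ if
and only if it contains two of $x_1,\dots,x_r$. So the branches of $Z$ at $P$ are
smooth of codimension two, with completed ideals $(x_i,x_j)$, $i<j\leq r$.

\subsection{The separatrices}
The formal hypersurfaces $x_i=0$, $i\leq r$, are the {\it separatrices} at $P$.
The next two properties are familiar from the work of Cano and Cerveau
\cite{CaCe}. We prove them in the form we need.

\begin{lemma}\label{lem:in}
If a holomorphic germ $f:(\bC^p,0)\to(X,P)$, $P\in Z$, satisfies $f^*\omega=0$,
then $h\circ f=0$.
\end{lemma}

\begin{proof}
Otherwise, on a general line through $0$, the series $x_i\circ f$, $i\leq r$, have
finite orders $m_i\geq1$. On this line $f^*(\omega/h)=0$ has residue
$\sum m_ia_i(0)$, contrary to (S2).
\end{proof}

The separatrices may diverge, but to any finite order along $Z$ they are
holomorphic.

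\begin{lemma}\label{lem:approx}
Let $\Gamma$ be a branch of $Z$ at $P$, with ideal $I$, and let $q\geq2$. There
are holomorphic generators $y,y'$ of $I$ near $P$ with the following property. At
every $Q\in\Gamma$ near $P$, write $I\hat\cO_Q=(x_i,x_j)$ in the coordinates fixed
at $Q$. Then, up to exchanging $i$ and $j$,
$$(y)+I^q=(x_i,x_j^q),\qquad (y')+I^q=(x_j,x_i^q)\qquad\text{in }\hat\cO_Q.$$
\end{lemma}

\begin{proof}
Write $I\hat\cO_P=(x_i,x_j)$. By (S3), the formal vector field
$c_jx_i\partial_{x_i}-c_ix_j\partial_{x_j}$ lies in the completion of the kernel
of $\omega:I\cdot T_X\to\cO_X$. So there is a holomorphic vector field $\xi$ near
$P$, with the same linear part, which vanishes on $\Gamma$ and satisfies
$\omega(\xi)=0$. It acts $\cO_\Gamma$-linearly on $I/I^2$, with distinct
eigenvalues $c_j(0)$ and $-c_i(0)$ at $P$. Diagonalizing, we find generators
$v,v'$ of $I$ and holomorphic functions $\alpha,\beta$ with
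$$\xi v\equiv\alpha v,\qquad \xi v'\equiv\beta v'\pmod{I^2}.$$
By (S3) we may shrink the neighborhood so that $\alpha-l\beta$ and
$\beta-l\alpha$ have no zeros for $1\leq l\leq q$. Put
$$y=(\xi-(q-1)\beta)\cdots(\xi-2\beta)\,v,\qquad
y'=(\xi-(q-1)\alpha)\cdots(\xi-2\alpha)\,v',$$
the products being empty if $q=2$. Modulo $I^2$ these are unit multiples of $v$
and $v'$, so they generate $I$ near $\Gamma$.

Now work in $\hat\cO_Q$, with the coordinates fixed at $Q$. The equation
$\omega(\xi)=0$ and (S1) give $\xi x_i\in(x_i)$ and $\xi x_j\in(x_j)$. Thus
$x_i,x_j$ is a basis of eigenvectors of $I/I^2$. Up to exchanging them,
$v\in(x_i)+I^2$ and $\xi x_j\equiv\beta x_j$ modulo $I^2$. For any series $A$ we
have
$$(\xi-l\beta)(Ax_j^l)=\xi(A)\,x_j^l+lAx_j^{l-1}(\xi x_j-\beta x_j)\in I^{l+1}.$$
Hence $\xi-l\beta$ maps $(x_i,x_j^l)$ into $(x_i,x_j^{l+1})$, and
$y\in(x_i,x_j^q)$. Since $dy\neq0$ at $Q$, the coefficient of $x_i$ is a unit.
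This proves the first equality, and the second is symmetric.
\end{proof}

\section{The auxiliary section}

Fix a very ample line bundle $H$ on $X$, and an integer $e\geq1$ with
$I_Z^e\subset\cJ$, where $I_Z$ is the reduced ideal of $Z$. Since $h/x_i$ vanishes
on every branch of $Z$, we have
\begin{equation}\label{eq:null}
(h/x_i)^e\in\cJ\hat\cO_P\qquad(P\in Z,\ i\leq r).
\end{equation}

\subsection{Construction}

\begin{proposition}\label{prop:s}
Let $L$ be a big line bundle on $X$. For some $m\geq1$ there is a nonzero
$s\in H^0(X,L^m\otimes H^{-1})$ such that, in local trivializations,
\begin{equation}\label{eq:adapted}
s\in(h)+\cJ^m\hat\cO_P\qquad\text{for every }P\in Z.
\end{equation}
\end{proposition}

\begin{proof}
Let $W$ be the set of triples $(P,i,j)$, where $P\in Z$ and $i,j$ index two
distinct separatrices at $P$. The unordered pair $\{i,j\}$ is a branch of $Z$ at
$P$, that is, a point of the normalization of $Z$. The order selects the first of
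the two lines $\bC\,dx_i$, $\bC\,dx_j$ in the conormal space of the branch. By
Lemma \ref{lem:approx} these lines vary holomorphically. So $W$ is an unramified
double cover of the normalization of $Z$. It is a projective manifold of dimension
$n-2$, possibly disconnected or empty. Let $\nu:W\to X$ be the natural immersion,
and let $M$ be the quotient of its conormal bundle by the selected line.

Let $V_q\subset V_0=H^0(X,L^m\otimes H^{-1})$ consist of the sections which belong
to $(x_i,x_j^q)$ for all $(P,i,j)\in W$. Near a point of $W$, apply Lemma
\ref{lem:approx} with exponent $q+2$, naming $y$ so that $dy$ spans the selected
line. The ideals $(y)+I^q$ and $(y)+I^{q+1}$ have completions $(x_i,x_j^q)$ and
$(x_i,x_j^{q+1})$, so they do not depend on the choice of $y$. Their quotient is
canonically $M^q$. Taking the class of a section in this quotient gives an
injection
$$V_q/V_{q+1}\hookrightarrow
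H^0\big(W,\nu^*(L^m\otimes H^{-1})\otimes M^q\big).$$
As $\dim W=n-2$, the right side has dimension at most $C(m+q)^{n-2}$, with $C$
independent of $m$ and $q$. Therefore
$$\dim V_0/V_{em}\leq C\sum_{q<em}(m+q)^{n-2}=O(m^{n-1}).$$
Since $L$ is big, $\dim V_0\geq m^n/C$ for $m$ large and divisible. For such $m$,
large enough, we can choose $0\neq s\in V_{em}$.

Expand $s$ at $P\in Z$. A monomial of $s$ which is not divisible by $h$ omits some
$x_i$, $i\leq r$. It is then divisible by $x_j^{em}$ for every other $j\leq r$, and
lies in $\cJ^m\hat\cO_P$ by \eqref{eq:null}.
\end{proof}

\subsection{A local estimate}
Away from the separatrices, \eqref{eq:adapted} does not give
$|s|\leq C|\omega|^m$. The following substitute is enough.

\begin{lemma}\label{lem:est}
Let $s$ satisfy \eqref{eq:adapted} and let $P\in Z$. There are holomorphic
functions $g_2,\dots,g_n$ on a neighborhood of $P$ and a constant $C$ such that,
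at each point of this neighborhood, either $|s|^{1/m}\leq C|\omega|$, or
$g_2\cdots g_r\neq0$ and
\begin{equation}\label{eq:conic}
|s|^{1/m}\leq C\,\big|\omega\wedge d(g_2^{1/m})\wedge\dots\wedge d(g_r^{1/m})
\wedge dg_{r+1}\wedge\dots\wedge dg_n\big|.
\end{equation}
\end{lemma}

\begin{proof}
Let $q=e(m+1)$ and $2\leq i\leq r$. By Lemma \ref{lem:approx} the ideals
$(x_i,x_j^q)$, with $j\leq r$ and $j\neq i$, have convergent generators. So does
their intersection $(x_i,(h/x_i)^q)$. One of its generators, say $g_i$, has
nonzero linear part. By \eqref{eq:null},
$$g_i\equiv u_ix_i\pmod{\cJ^{m+1}}$$
for a formal unit $u_i$. For $i>r$, let $g_i$ be holomorphic with the same linear
part as $x_i$ and with $g_i(P)=0$.

Let $\partial_1$ be the first coordinate vector field of the formal coordinate
system $(x_1,u_2x_2,\dots,u_rx_r,g_{r+1},\dots,g_n)$. Then
$$\omega(\partial_1)=\frac{h}{x_1}
\Big(a_1-x_1\sum_{i=2}^r a_i\frac{\partial_1u_i}{u_i}\Big),$$
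which is a unit times $x_2\cdots x_r$ by (S1). Put $G=g_2\cdots g_r$, and let $b$
be the coefficient of $\omega\wedge dg_2\wedge\dots\wedge dg_n$ in holomorphic
coordinates. Since $dg_i\equiv d(u_ix_i)$ modulo $\cJ^m$ for $i\leq r$, both $b$
and $G$ are unit multiples of $x_2\cdots x_r$ modulo $\cJ^m$. Hence
$$s\in(G)+\cJ^m,\qquad G\in(b)+\cJ^m$$
in $\hat\cO_P$, and therefore in $\cO_P$. Near $P$ we get
$$|s|\leq C_0(|G|+|\omega|^m),\qquad |G|\leq C_0(|b|+|\omega|^m).$$
Where $|G|\leq2C_0|\omega|^m$, the first alternative holds. Elsewhere $G\neq0$,
$|s|\leq C|G|$ and $|G|\leq2C_0|b|$. Then $|s|^{1/m}\leq C|G|^{1/m-1}|b|$, which
is \eqref{eq:conic}.
\end{proof}

\section{Holomorphic mappings and foliations}\label{sec:main}

\subsection{The case of simple singularities}
We use the Ahlfors--Schwarz lemma in the following classical form.

\begin{lemma}\label{lem:AS}
No subharmonic function $u\not\equiv-\infty$ on $\bC^p$ satisfies
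$C\Delta u\geq e^u$ in the sense of measures.
\end{lemma}

\begin{proof}
By convolution and Jensen's inequality we may assume $u$ smooth. On the ball
$|z|<R$, the function $\psi=-2\log(R^2-|z|^2)$ satisfies
$\Delta\psi\leq8pR^2e^\psi$. At a maximum point of $u-\psi$ we have
$e^u\leq C\Delta u\leq C\Delta\psi\leq8pCR^2e^\psi$. So
$e^{u-\psi}\leq8pCR^2$ on the whole ball, and $e^{u(0)}\leq8pC/R^2$. This is
absurd for $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $s$ from Proposition \ref{prop:s} with $L=K_\cF$, and let $Y=\{s=0\}$. Put
$p=n-1$. Suppose that $f:\bC^p\dashrightarrow X$ is as in the statement and that
$s\circ f\not\equiv0$. Let $\Omega$ be the set where $f$ is holomorphic; its
complement has codimension at least two. Choose a basis $(\tau_j)$ of $H^0(X,H)$,
and give $X$ the K\"ahler form $\theta=\ddbar\log\sum|\tau_j|^2$.

\smallskip
{\it First step: the pull-back of $s$ has no poles.}
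Over $X\setminus Z$ the differential of $f$ takes values in the tangent bundle of
$\cF$. Its determinant is a section $J\not\equiv0$ of $f^*K_\cF^{-1}$. Under the
isomorphism $K_\cF=K_X\otimes N_\cF$, where $N_\cF$ is the normal bundle, the
restriction of a $p$-form $\eta$ to the leaves is $\omega\wedge\eta$. So, in local
trivializations,
\begin{equation}\label{eq:jac}
f^*\eta=J\cdot\big((\omega\wedge\eta)\circ f\big)\,dz_1\wedge\dots\wedge dz_p.
\end{equation}
In particular $J$ is meromorphic on $\Omega$, and $J\cdot(a\circ f)$ is
holomorphic for every local section $a$ of $\cJ$.

At a point mapped into $Z$, Lemma \ref{lem:in} and \eqref{eq:adapted} show that
$s\circ f$ lies in the ideal generated by the pull-back of $\cJ^m$. This holds for
formal series, hence for convergent ones. The functions
$$F_j=J^m\cdot\big((s\tau_j)\circ f\big)$$
are therefore holomorphic on $\Omega$, and entire by Hartogs' theorem. The vector
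$F=(F_j)$ is not identically zero. On $\{F\neq0\}$ the mapping $f=[F]$ is
holomorphic, and $\ddbar\log|F|^2=f^*\theta$.

\smallskip
{\it Second step: an upper bound for $F$.}
Choose finitely many real cut-off functions $\chi$, each compactly supported in a
neighborhood given by Lemma \ref{lem:est}, so that the interiors of the sets
$\{\chi=1\}$ cover $Z$. Pair each $\chi$ with each of the corresponding functions
$g\in\{g_2,\dots,g_r\}$, and set
$$\Lambda=|df|^2+\sum_{(\chi,g)}(\chi\circ f)^2\,
\big|d\big((g\circ f)^{1/m}\big)\big|^2.$$
A term is read as $0$ where $g\circ f$ vanishes or is undefined. We claim that
\begin{equation}\label{eq:upper}
|F|^{2/(mp)}\leq C\Lambda\qquad\text{on }\Omega\setminus f^{-1}(Z).
\end{equation}
Indeed, $|F|^{1/m}\leq C|J|\,|s\circ f|^{1/m}$ in finitely many trivializations.
Where $|s|^{1/m}\leq C|\omega|$, this is at most $C|df|^p$ by \eqref{eq:jac}. By
compactness, this case includes the complement of the sets $\{\chi=1\}$. At the
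remaining points some $\chi$ equals $1$ and the corresponding inequality
\eqref{eq:conic} holds. There \eqref{eq:jac} bounds $|F|^{1/m}$ by a constant
times the Jacobian of
$(g_2^{1/m},\dots,g_r^{1/m},g_{r+1},\dots,g_n)\circ f$, which is at most
$C\Lambda^{p/2}$.

\smallskip
{\it Third step: a plurisubharmonic function.}
We use the usual potential of a conic metric, in the spirit of Carlson and
Griffiths \cite{CG}. Where $g\neq0$, let $k$ be a local branch of $g^{1/m}$.
Expanding and applying the Cauchy--Schwarz inequality to the mixed terms gives
$$\ddbar(\chi^2|k|^2)\geq\tfrac12\chi^2\,i\,dk\wedge d\bar k-C\theta.$$
Let $\varphi=\delta\sum_{(\chi,g)}\chi^2|g|^{2/m}$, a continuous function on $X$,
and put
$$u=\frac1{mp}\big(\log|F|^2+\varphi\circ f\big).$$
Consider the points of $\{F\neq0\}$ near which every term of $\varphi\circ f$
either vanishes identically or has $g\circ f\neq0$. They form an open set, whose
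complement in $\{F\neq0\}$ is locally contained in a proper analytic subset. On
this open set $u$ is smooth and, for a fixed small $\delta>0$,
\begin{equation}\label{eq:lower}
C\,\ddbar u\geq f^*\theta,\qquad C\Delta u\geq\Lambda.
\end{equation}
Moreover $u$ is continuous on $\{F\neq0\}$ and tends to $-\infty$ along
$\{F=0\}$. By the removable singularity theorem it is plurisubharmonic on
$\bC^p$. In particular $\Delta u$ is a positive measure, so a lower bound on an
open set of full measure holds in the sense of measures on $\bC^p$. As $\varphi$
is bounded, \eqref{eq:upper} and \eqref{eq:lower} give $C\Delta u\geq e^u$. This
contradicts Lemma \ref{lem:AS}.
\end{proof}

\subsection{The dimension $3$ case}

\begin{proof}[Proof of Theorem A]
Let $\pi:(\tilde X,\tilde\cF)\to(X,\cF)$ be given by Theorem \ref{thm:cano}. By
\eqref{eq:can}, $K_{\tilde\cF}$ is big, so Theorem B provides
$\tilde Y\subsetneq\tilde X$. The morphism $\pi$ is an isomorphism over the
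complement of a set of dimension at most one. Every $f:\bC^2\to X$ of generic rank
$2$ tangent to $\cF$ thus lifts to a meromorphic mapping tangent to $\tilde\cF$,
and its image lies in $Y=\pi(\tilde Y)$.
\end{proof}

\section{Applications}

When the big line bundle is $K_X$, we need a variant of Lemma \ref{lem:AS} which
allows for the normal bundle.

\begin{lemma}\label{lem:AS2}
There is no plurisubharmonic $u\not\equiv-\infty$ on $\bC^p$ such that, for some
smooth real function $w$,
$$C\Delta u\geq e^{u+w},\qquad
C\,\ddbar u\geq i\partial w\wedge\overline\partial w.$$
\end{lemma}

\begin{proof}
Convolving $u$ and $w$ preserves both inequalities, so we may assume $u$ smooth.
Let $U(t)$ and $V(t)$ be the means of $u$ and $w$ on the sphere $|z|=e^t$. Average
the first inequality on spheres, using Jensen's inequality. Pull back the second
by $\zeta\mapsto e^\zeta a$ and average over the unit vectors $a$. We obtain
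$$C\big(U''+(2p-2)U'\big)\geq e^{U+V+2t},\qquad CU''\geq(V')^2.$$
Since $\Delta u>0$ we have $U'>0$, and $U\to\infty$ by convexity. Now
$$-V'\leq\frac{U'}2+\frac{(V')^2}{2U'}\leq\frac{U'}2+\frac{CU''}{2U'}.$$
Integrating and substituting in the first inequality, we get for $t\geq0$
$$e^{U/2}\leq C_1(U')^{C/2}\big(U''+2pU'\big).$$
We conclude by Borel's classical argument. The functions $U'/U^2$ and
$U''/(U')^2$ are non-negative and integrable near $+\infty$. So $U'\leq U^2$ and
$U''\leq U^4$ for some arbitrarily large $t$. For these $t$, $e^{U/2}$ is bounded
by a fixed power of $U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $Z$ be the singular set of $\cF$. Put $N=\det N_\cF$ in cases (1) and (3), and
$N=\cO_X$ in case (2). Then $L=K_\cF\otimes N^{-1}$ is the big line bundle of the
statement. In cases (1) and (3), $N^{-1}$ is locally generated by closed forms, so
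its transition functions are constant along the leaves. As $\bC^p$ is simply
connected, $f^*N$ has a nowhere vanishing section $\sigma$ which is locally
constant in these trivializations. In case (2) take $\sigma=1$. Fix a smooth
metric on $N$ and let $w=-\frac2p\log\|\sigma\|$. Locally $dw$ is the pull-back of
one of finitely many bounded forms, so
$i\partial w\wedge\overline\partial w\leq Cf^*\theta$ for any K\"ahler form
$\theta$ on $X$.

Suppose first that the closure of $f(\bC^p)$ does not meet $Z$. Then $J$ is
holomorphic and $|J|\leq C|df|^p$. Let $s\in H^0(X,L^m\otimes H^{-1})$ be any
section with $s\circ f\not\equiv0$, and set
\begin{equation}\label{eq:twist}
F_j=(J\sigma)^m\cdot\big((s\tau_j)\circ f\big).
\end{equation}
Then $|F|^{2/(mp)}e^w\leq C|df|^2$, and $u=\frac1{mp}\log|F|^2$ contradicts Lemma
\ref{lem:AS2}. So all sections of all the bundles $L^m\otimes H^{-1}$ vanish on
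$f(\bC^p)$. If $E\geq0$ and $L-E$ is ample, their common zeros lie in the support
of $E$. Hence $f(\bC^p)\subset\NAmp(L)$. This proves (1).

Next we show that $f$ is not Zariski dense in cases (2) and (3). In case (2) this
is Theorem B. In case (3), write $\omega=d\phi$ near $P\in Z$, with $\phi(P)=0$.
The function $\phi$ vanishes on its critical set $Z$ near $P$, and at each point
of $Z$ its zero set is the union of the invariant hypersurface germs. These zero
sets therefore glue to a hypersurface in a neighborhood of $Z$, smooth outside
$Z$. By Hironaka's embedded resolution (see \cite{BM}), a composition
$\pi:\tilde X\to X$ of blow-ups with smooth centers over $Z$ makes every
$\phi\circ\pi$ locally a monomial at the points over $Z$. So $\tilde\cF$ has
simple singularities of type (L). By \eqref{eq:can}, the bundle
$K_{\tilde\cF}\otimes\pi^*N^{-1}$ is big, and Proposition \ref{prop:s} gives a
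section $s$ for it. Suppose that $s$ does not vanish along the lift of $f$. Apply
the three steps of \S\ref{sec:main} to this lift, with $F$ as in
\eqref{eq:twist}. The only change is that \eqref{eq:upper} becomes
$|F|^{2/(mp)}e^w\leq C\Lambda$. With \eqref{eq:lower}, this contradicts Lemma
\ref{lem:AS2}.

In cases (2) and (3), the Zariski closure of $f(\bC^p)$ is thus an irreducible
invariant hypersurface. If it meets $Z$, it lies in $\Sigma$. If not, we have seen
that $f(\bC^p)\subset\NAmp(L)$.

It remains to check finiteness. Let $D$ be an irreducible invariant hypersurface
through $P\in Z$. In case (2), Lemma \ref{lem:in} applied to a resolution of $D$
shows that $D$ contains a separatrix at $P$. So $D$ contains an irreducible
component of $Z$, and at most $n$ such hypersurfaces pass through any given point
of $Z$. In case (3), $D$ contains a local component of $\{\phi=0\}$, and we
conclude by compactness of $Z$.
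\end{proof}

\section{An example}\label{sec:ex}

We show that $\Sigma$ is needed in items (2) and (3) of Theorem C. Let
$\kappa:X\to\bP^1\times\bP^1$ be the double cover branched along a general curve
$B$ of bidegree $(6,6)$. Let $\cF$ be the foliation by the fibers of the first
projection $X\to\bP^1$.

By the Hurwitz formula, $B$ is tangent to some vertical lines. These tangencies
are simple, because a higher contact at a given point imposes three conditions on
$B$. So near each singular point $\cF$ is defined by $d(z_1z_2)$. Such a
singularity is of type (L) and has a first integral. It is also canonical, like
every simple singularity \cite[\S2]{CS}. The bundles
$$K_X=\kappa^*\cO(1,1),\qquad K_\cF=\kappa^*\cO(3,1)$$
are ample, so $\NAmp(K_X)=\NAmp(K_\cF)=\emptyset$.

However, the normalization of a singular fiber is a double cover of $\bP^1$
branched over at most four points. Its components are rational or elliptic, and
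give nonconstant holomorphic mappings $\bC\to X$ tangent to $\cF$.

\begin{thebibliography}{CaCe}

\bibitem[BM]{BM} E. Bierstone, P. Milman, {\it Canonical desingularization in
characteristic zero by blowing up the maximum strata of a local invariant},
Invent. Math. {\bf 128} (1997), 207--302.

\bibitem[Br]{Br} M. Brunella, {\it Courbes enti\`eres et feuilletages
holomorphes}, Enseign. Math. {\bf 45} (1999), 195--216.

\bibitem[Can]{Can} F. Cano, {\it Reduction of the singularities of codimension one
singular foliations in dimension three}, Ann. of Math. {\bf 160} (2004),
907--1011.

\bibitem[CaCe]{CaCe} F. Cano, D. Cerveau, {\it Desingularization of non-dicritical
holomorphic foliations and existence of separatrices}, Acta Math. {\bf 169}
(1992), 1--103.

\bibitem[CG]{CG} J. Carlson, P. Griffiths, {\it A defect relation for
equidimensional holomorphic mappings between algebraic varieties}, Ann. of Math.
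{\bf 95} (1972), 557--584.

\bibitem[CS]{CS} P. Cascini, C. Spicer, {\it MMP for co-rank one foliations on
threefolds}, Invent. Math. {\bf 225} (2021), 603--690.

\bibitem[Dem]{Dem} J.-P. Demailly, {\it Holomorphic Morse inequalities and the
Green--Griffiths--Lang conjecture}, Pure Appl. Math. Q. {\bf 7} (2011),
1165--1207.

\bibitem[Den1]{Den1} Y. Deng, {\it Degeneracy of entire curves into higher
dimensional complex manifolds}, arXiv:1603.02225.

\bibitem[Den2]{Den2} Y. Deng, {\it Non-degeneracy of Kobayashi volume measures for
singular directed varieties}, arXiv:1603.02227.

\bibitem[GPR]{GPR} C. Gasbarri, G. Pacienza, E. Rousseau, {\it Higher dimensional
tautological inequalities and applications}, arXiv:1006.5138; Math. Ann.
{\bf 356} (2013), 703--735.

\bibitem[KO]{KO} S. Kobayashi, T. Ochiai, {\it Meromorphic mappings onto compact
complex spaces of general type}, Invent. Math. {\bf 31} (1975), 7--16.

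\bibitem[McQ]{McQ} M. McQuillan, {\it Diophantine approximations and foliations},
Publ. Math. IH\'ES {\bf 87} (1998), 121--174.

\bibitem[PS]{PS} M. P\u{a}un, N. Sibony, {\it Value distribution theory for
parabolic Riemann surfaces}, arXiv:1403.6596.

\end{thebibliography}

\end{document}
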